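\documentclass[10pt,reqno]{amsart}

\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Regular singularities and Poisson traces on varieties with finitely many symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affine Poisson scheme with finitely many symplectic leaves. We prove that the $\D$-module $M(X)$ which governs the Poisson traces on $X$ has no irregular singularities on $X$. This answers a question of Etingof and Schedler. When $X$ is a filtered deformation of a cone with finitely many leaves, for example a Calogero-Moser space, we prove that $M(X)$ is also regular at infinity. We deduce comparison theorems for traces on polynomial, holomorphic and formal functions.
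\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $X$ be an affine Poisson scheme over $\C$. A Poisson trace is a linear form on $\OO(X)$ which vanishes on all brackets. Etingof and Schedler study these through a $\D$-module $M(X)$, whose solutions are the distributions invariant under Hamiltonian flow, \cite{ES1}. They show that $M(X)$ is holonomic if $X$ has finitely many symplectic leaves, and that it can nevertheless have an irregular singularity at infinity. In their survey \cite{ES4}, while discussing their Conjecture 6.1, they record as an open question whether $M(X)$ is always \textit{locally regular}: must its composition factors be free of irregular singularities on $X$ itself?

We show that the answer is yes. We make no assumption of normality, reducedness or homogeneity, and the result holds for all the modules $M_{\phi}(X)$ which \cite{ES1} attaches to finite morphisms $\phi$. We then show that there is no irregularity at infinity either, provided that $X$ degenerates to a cone with finitely many leaves. This covers Calogero-Moser spaces at all parameters and closures of coadjoint orbits of semisimple groups.

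\subsection{} As far as we know, regularity has so far been obtained only by computing $M(X)$, as has been done for quotient singularities, nilpotent cones and hypertoric varieties, \cite{ES1}, \cite{ES2}, \cite{PS}. A model for a general statement is the theorem that coherent equivariant $\D$-modules are regular when an algebraic group acts with finitely many orbits, \cite[Theorem 11.6.1]{HTT}. Hamiltonian vector fields need not integrate to an algebraic action, however, and for general Lie algebras of vector fields the analogous statement is false, see \ref{examples}.

Our main external tool is Deligne's criterion, which says that regularity can be tested in codimension one on a normal variety. Symplectic leaves have even dimension, so the boundary of a leaf contains no divisors, and this settles the local question. At infinity there are divisors. To treat them we prove a regularity criterion for arbitrary Lie algebras of vector fields, Theorem \ref{criterion}, and apply it to the total space of the degeneration. One consequence of our results is that a holomorphic germ which is formally a sum of Poisson brackets is a sum of brackets of holomorphic germs.

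\subsection{} Section 2 contains the definitions, the statement of the main theorem and examples which delimit it. The proof occupies section 3, which ends with the comparison theorems.

\section{Leaves, regularity and the main theorem}

\subsection{Notation}\label{notation} All schemes are of finite type over $\C$ and all points are closed. A variety is reduced and irreducible. Throughout, $X=\Spec A$ is an affine scheme. A \textit{connection} on a smooth variety is an algebraic vector bundle with a flat connection. Our reference for $\D$-modules is \cite{HTT}; we use right modules, and write $\Ch$ for the characteristic variety.

We need the following results of Seidenberg, \cite{Se1}, \cite{Se2}. A derivation of $A$ which preserves an ideal preserves each prime minimal over it. If $A$ is a domain then every derivation preserves the ideal of the singular locus and extends to the normalisation.

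\subsection{Leaves}\label{leaves} Let $\vv\subseteq \Der A$ be a Lie subalgebra, and let $\vv_x\subseteq T_xX$ be the space of its values at $x$. A closed subvariety $Z\subseteq X$ is \textit{stable} if $\vv$ preserves its ideal. In that case $\vv_z\subseteq T_zZ$ for all $z\in Z$.

\begin{defn}
We say that $\vv$ has \textit{finitely many leaves} if, for each stable subvariety $Z$, we have $\vv_z=T_zZ$ for general $z\in Z$.
\end{defn}

The following standard lemma explains the name, compare \cite{BG} and \cite{ES3}.

\begin{lem}
Suppose that $\vv$ has finitely many leaves. Then there are finitely many stable subvarieties. Each of them, $Z$, has a smooth dense open subset $Z^{\circ}$ on which $\vv_z=T_zZ$, such that the irreducible components of $Z\setminus Z^{\circ}$ are stable. The sets $Z^{\circ}$ partition $X$.
\end{lem}
\begin{proof}
Let $Z$ be stable of dimension $d$. Let $J\subseteq \OO(Z)$ be the ideal generated by all $d\times d$ determinants $\det(\xi_i(a_j))$ with $\xi_i\in\vv$ and $a_j\in A$. It is nonzero by hypothesis. It is preserved by $\vv$, because $\xi(\xi_i(a))=[\xi,\xi_i](a)+\xi_i(\xi(a))$. Let $Z^{\circ}$ be the complement of its zero set. The components of $Z\setminus Z^{\circ}$ are stable by \ref{notation}.

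A proper stable subvariety of $Z$ is disjoint from $Z^{\circ}$, since $\dim\vv_z<d$ at its smooth points. Applying this to the components of the singular locus, we see that $Z^{\circ}$ is smooth, and so $\vv_z=T_zZ$ on $Z^{\circ}$. The components of $X$ are stable, so induction on dimension shows that there are finitely many stable subvarieties and that the $Z^{\circ}$ cover $X$. Finally, if $x\in Z_1^{\circ}\cap Z_2^{\circ}$ then a component of $Z_1\cap Z_2$ through $x$ is stable, and so equals both $Z_1$ and $Z_2$.
\end{proof}

We call the $Z^{\circ}$ the \textit{leaves} of $\vv$. If $A$ is a Poisson algebra and $B\subseteq A$ is a Poisson subalgebra, we put $\xi_f=\{f,-\}$ and $\vv_B=\{\xi_f: f\in B\}$. For $\vv=\vv_A$ the definition is the usual condition that $X$ has finitely many symplectic leaves.

\subsection{The module of invariant distributions}\label{module} Embed $X$ in an affine space $V$ as a closed subscheme with ideal $I$, and let $\D=\D(V)$. Let $\tilde{\vv}$ be the space of vector fields on $V$ which preserve $I$ and induce an element of $\vv$. Following \cite{ES1} and \cite{ES3} we define
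\[ M(X,\vv)=\D/(I\D+\tilde{\vv}\D).\]
Up to Kashiwara's equivalence this does not depend on the embedding. For a left $\D$-module $F$ we have
\begin{equation}\label{coinv} M(X,\vv)\otimes_{\D}F=F/(IF+\tilde{\vv}F).\end{equation}

In the Poisson case we write $M(X,B)=M(X,\vv_B)$ and $M(X)=M(X,A)$. The identities
\[ \xi_{fg}=\xi_f\circ g+\xi_g\circ f,\qquad \xi_{\{f,g\}}=[\xi_f,\xi_g]\]
show that in defining $M(X,B)$ it is enough to use $\xi_f$ for $f$ in a set of Poisson generators of $B$. Thus if $B$ is generated by the functions pulled back along a morphism $\phi$ of affine schemes, then $M(X,B)$ is the module $M_{\phi}(X)$ of \cite{ES1}.

\subsection{Regularity}\label{regularity} Let $D$ be a prime divisor on a normal variety $Y$ of dimension $d$, with local ring $(\OO_D,\mm_D)$. Let $\Theta_D$ be the module of derivations of $\OO_D$ which preserve $\mm_D$. If $y_1$ generates $\mm_D$ and $y_2,\dots,y_d$ lift a transcendence basis of $\C(D)$, then $\Theta_D$ is free on $y_1\partial_1,\partial_2,\dots,\partial_d$. A connection $(L,\nabla)$ on a smooth dense open subset of $Y$ is \textit{regular along $D$} if its generic fibre is spanned by a finitely generated $\OO_D$-submodule which is preserved by $\nabla_{\theta}$ for all $\theta\in\Theta_D$. From now on $(C,c)$ denotes a smooth curve with a marked point.

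\begin{thm}\cite[II, Th\'eor\`eme 4.1]{De}, \cite{An}
Let $Y$ be a normal variety and let $L$ be a connection on a smooth dense open subset $U$. Suppose that $L$ is regular along every prime divisor of $Y$ contained in $Y\setminus U$. Then for each morphism $\gamma:C\to Y$ with $\gamma(C\setminus c)\subseteq U$, the connection $\gamma^*L$ has a regular singularity at $c$.
\end{thm}

Every simple holonomic $\D$-module $N$ is the minimal extension of $L\otimes\omega_S$, for some connection $L$ on a smooth locally closed subvariety $S\subseteq V$.

\begin{defn}
The module $N$ is \textit{locally regular} if $\gamma^*L$ is regular at $c$ for every $\gamma:C\setminus c\to S$ which extends to a morphism $C\to V$. It is \textit{regular} if this holds for every $\gamma:C\setminus c\to S$. A holonomic module has one of these properties if all its composition factors do.
\end{defn}

Regularity along a divisor can be tested on transversal curves. So by the theorem, the two conditions say that $L$ is regular along all prime divisors of the normalisation of the closure of $S$, taken respectively in $V$ and in a projective compactification of $V$. In particular they do not depend on the choice of $S$. The second condition is the usual notion of regularity for algebraic $\D$-modules.

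The first condition implies that $N^{\an}$ is regular holonomic in the sense of \cite{KK}. Indeed, choose a projective resolution $\rho:\tilde{Z}\to\overline{S}$ such that $j:S\to\tilde{Z}$ is the complement of a normal crossings divisor. Then $j_+(L\otimes\omega_S)^{\an}$ is regular and $N$ is a subquotient of $\mathcal{H}^0\rho_+j_+(L\otimes\omega_S)$. Projective direct images and subquotients of regular holonomic modules are regular, \cite{KK}.

\subsection{The main theorem}\label{main} By a \textit{filtration} of a Poisson algebra $A$ we mean an exhaustive algebra filtration $\C=F_0A\subseteq F_1A\subseteq\dots$, with $F_iA=0$ for $i<0$ and $\gr A$ finitely generated, together with an integer $k$ such that $\{F_iA,F_jA\}\subseteq F_{i+j-k}A$ for all $i,j$. Then $\gr A$ has a Poisson bracket of degree $-k$. Subalgebras are given the induced filtration.

\begin{thm}
Let $X=\Spec A$ be an affine Poisson scheme and let $B\subseteq A$ be a Poisson subalgebra.
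\begin{itemize}
\item[(i)] Suppose that $X$ has finitely many symplectic leaves and that $A$ is a finite $B$-module. Then $M(X,B)$ is holonomic and locally regular. In particular, $M(X)$ is locally regular.
\item[(ii)] Suppose that $A$ has a filtration such that $\Spec\gr A$ has finitely many symplectic leaves and $\gr A$ is a finite $\gr B$-module. Then $M(X,B)$ is holonomic and regular.
\end{itemize}
\end{thm}

The holonomicity is due to Etingof and Schedler, \cite{ES1}. Part (i) is local on $X$. So $M(X)$ is locally regular for any Poisson scheme with finitely many leaves, affine or not, and it is regular if $X$ is proper.

\subsection{Limits of the theorem}\label{examples} Let $\alpha$ be a closed $1$-form on a smooth locally closed subvariety $i:S\to V$, and let $K=\omega_S\,e^{\int\alpha}$ be the corresponding right module of rank one. We write sections of $i_+K$ as formal integrals $F\mapsto\int_S (PF)\,e^{\int\alpha}\,\nu$, where $P\in\D$ and $\nu$ is a top form. The right action of $\D$ is then by precomposition, and one may integrate by parts. A nonzero section killed by $I$ and $\tilde{\vv}$ shows that the minimal extension of $K$ is a composition factor of $M(X,\vv)$.

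\begin{itemize}
\item[$\bullet$] \textit{Part (i) fails for general Lie algebras.} Let $\vv$ be spanned by $x^2\partial_x+y\partial_y$ and $y^2\partial_y$ on $\A^2$. It has four leaves: the origin, the two punctured axes and the rest. The function $h=x^{-2}e^{-1/x}$ satisfies $(x^2h)'=h$, so $F\mapsto\int h(x)\,\partial_yF(x,0)\,dx$ is killed by $\vv$. Hence $M(\A^2,\vv)$ is irregular at the origin.

\item[$\bullet$] \textit{Finiteness of the leaves does not give regularity at infinity.} This is essentially the example of \cite{ES1}; we state it in a form which also serves for the next point. Let $Y\subset\A^3$ be the cone over a smooth plane cubic. Its Jacobian bracket has degree $0$, so the Euler field $E$ preserves it. Let $T$ be either the symplectic plane or a second copy of $Y$, and let $\alpha$ be a closed $1$-form on the smooth locus $S$ of $T$. The formula $\zeta(g)=\alpha(\xi_g)$ defines a Poisson vector field on $S$, which extends to $T$ by normality. Give $X=Y\times T$ the Poisson bivector $\pi_Y+\pi_T+E\wedge\zeta$. On a product of leaves the last term does not change the top exterior power, so these products are the leaves of $X$.

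Let $F_x\in\OO(T)$ be the coefficient of the first coordinate $x$ in the linear part of $F$ along $Y$, let $\nu$ be the symplectic form on $S$, and put $u(F)=\int_S F_x\,e^{-\int\alpha}\,\nu$. For $g\in\OO(T)$ we have $\{g,F\}_x=\xi_g(F_x)-\alpha(\xi_g)F_x$. For a linear form $\ell$ on $Y$, the function $\{\ell,F\}_x$ is a constant multiple of $\zeta(F|_{0\times T})$. Since $\xi_g$ and $\zeta$ preserve $\nu$, and $\alpha(\zeta)=0$, integration by parts shows that $u$ is killed by all Hamiltonian vector fields. So $e^{-\int\alpha}$ occurs in $M(X)$. For $T=\A^2$ and $\alpha$ a nonzero constant form, it is irregular at infinity.

\item[$\bullet$] \textit{The module $M(X)$ need not be of geometric origin.} Take $T=Y$ above, and let $\alpha$ be the pullback of a nonzero regular $1$-form on the cubic. The bracket on $X$ has degree $0$, so part (ii) applies. The periods of $\alpha$ are not all imaginary, so $M(X)$ has a composition factor of rank one whose monodromy is not unitary. Thus $M(X)$ is regular but does not underlie a mixed Hodge module.
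\end{itemize}

\section{Proof of the main theorem}

\subsection{Composition factors}\label{factors} Here and in \ref{criterion}, $\vv$ is any Lie subalgebra of $\Der A$ with finitely many leaves, and $M=M(X,\vv)$. Part (1) of the next lemma is the argument of \cite{ES1} and \cite{ES3}.

\begin{lem}
The module $M$ is holonomic. Let $N$ be a composition factor, with support $Z$.
\begin{itemize}
\item[(1)] The variety $Z$ is stable, and $N$ is the minimal extension of an $\OO$-coherent right $\D$-module $K$ defined on the whole leaf $Z^{\circ}$.
\item[(2)] The generic fibre of $K$ is spanned by a finitely generated $\OO(Z)$-submodule which is preserved by $\vv$.
\end{itemize}
\end{lem}
\begin{proof}
The symbols of $I$ and $\tilde{\vv}$ vanish on $\Ch(M)$. By Lemma \ref{leaves}, $\Ch(M)$ is therefore contained in the union of the conormal bundles $T^*_SV$ of the leaves $S$. So $M$ is holonomic.

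Let $S$ be the leaf which contains a general point $z$ of $Z$. Then $Z\subseteq\overline{S}$. The fibre of $\Ch(N)$ at $z$ contains the conormal space to $Z$ and is contained in the conormal space to $S$. Hence $Z=\overline{S}$ and $S=Z^{\circ}$. On the open set $V\setminus(Z\setminus S)$ the module $N$ is supported on the smooth closed subvariety $S$, and its characteristic variety is $T^*_SV$. By Kashiwara's equivalence it is the direct image of an $\OO_S$-coherent right $\D_S$-module $K$. This proves (1). Recall that $K$ is the subsheaf killed by the ideal $I_Z$ of $Z$, and that a vector field on $S$ acts on $K$ through any extension to $V$.

For (2), let $M_j\subseteq M$ be the image of the operators of order at most $j$. This is a finitely generated $\OO(V)$-module. If $P$ has order at most $j$ and $\xi\in\tilde{\vv}$, then
\[ P\xi\equiv[P,\xi]\pmod{\tilde{\vv}\D},\]
and $[P,\xi]$ again has order at most $j$. So $M_j\xi\subseteq M_j$. Write $N=M'/M''$ with $M''\subset M'\subseteq M$, and let $N_j$ be the image of $M'\cap M_j$ in $N$. Put
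\[ K_j=\{m\in N_j: mI_Z=0\}.\]
This is a finitely generated $\OO(Z)$-module. It is preserved by $\tilde{\vv}$: for $m\in K_j$ and $a\in I_Z$ we have $m\xi a=ma\xi+m\,\xi(a)=0$, because $Z$ is stable. The union of the $K_j$ is the annihilator of $I_Z$ in $N$, and this restricts to $K$ on $S$. So for large $j$ the image of $K_j$ spans the generic fibre of $K$.
\end{proof}

\subsection{A criterion for local regularity}\label{criterion} Let $Z$ be a stable subvariety and let $Y$ be its normalisation. Since $Z^{\circ}$ is smooth we may regard it as an open subset of $Y$. A \textit{boundary divisor} of $Z$ is a prime divisor $D\subseteq Y\setminus Z^{\circ}$. Its image in $Z$ is a component of $Z\setminus Z^{\circ}$ of codimension one, and so is stable. By \ref{notation} the elements of $\vv$ extend to $Y$ and lie in $\Theta_D$.

\begin{defn}
We call $\vv$ \textit{logarithmic} if it generates the $\OO_D$-module $\Theta_D$ for every boundary divisor $D$ of every stable subvariety.
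\end{defn}

\begin{thm}
If $\vv$ has finitely many leaves and is logarithmic, then $M(X,\vv)$ is locally regular.
\end{thm}
\begin{proof}
Let $N$, $Z$ and $K$ be as in Lemma \ref{factors}, and put $L=K\otimes\omega_{Z^{\circ}}^{-1}$. Let $D$ be a boundary divisor of $Z$. Let $\Lambda$ be the $\OO_D$-span, in the generic fibre of $K$, of the submodule given by Lemma \ref{factors}(2). For $m$ in that submodule, $a\in\OO_D$ and $\xi\in\vv$ we have
\[ (ma)\xi=(m\xi)a-m\,\xi(a)\in\Lambda.\]
So $\vv$ preserves $\Lambda$. The vector field $a\xi$ acts by $m\mapsto(ma)\xi$, so it too preserves $\Lambda$. As $\vv$ is logarithmic, $\Lambda$ is preserved by all of $\Theta_D$.

Choose $y_1,\dots,y_d$ as in \ref{regularity} and put $\nu=y_1^{-1}dy_1\wedge\dots\wedge dy_d$. Each of the basis vectors $\theta=y_1\partial_1,\partial_2,\dots,\partial_d$ of $\Theta_D$ preserves $\nu$, and therefore
\[ \nabla_{\theta}(m\otimes\nu^{-1})=-m\theta\otimes\nu^{-1}.\]
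Thus the lattice $\Lambda\otimes\nu^{-1}$ shows that $L$ is regular along $D$.

Now let $\gamma:C\to V$ map $C\setminus c$ into $Z^{\circ}$. The normalisation $Y\to Z$ is finite, so $\gamma$ lifts to $Y$. By Theorem \ref{regularity}, $\gamma^*L$ is regular at $c$.
\end{proof}

\subsection{Parity}\label{parity} We return to the Poisson setting. When $B\neq A$ the leaves of $\vv_B$ may be smaller than the symplectic leaves, but they are still even-dimensional.

\begin{lem}
Suppose that $X$ has finitely many symplectic leaves and that $A$ is finite over the Poisson subalgebra $B$. Then $\vv_B$ has finitely many leaves, and every $\vv_B$-stable subvariety has even dimension.
\end{lem}
\begin{proof}
Let $Z$ be $\vv_B$-stable, and let $S$ be the symplectic leaf which contains a dense open subset of $Z$. Let $z\in Z$ be general, so that $T_zZ\subseteq T_zS$. The bracket gives a skew-symmetric isomorphism $\pi:T^*_zS\to T_zS$. Put
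\[ W=\{d_z(f|_S): f\in B\}\subseteq T_z^*S,\]
so that $(\vv_B)_z=\pi(W)$. Since $Z$ is stable we have $\pi(W)\subseteq T_zZ$, and hence $\dim W\leq\dim Z$. On the other hand $\C(Z)$ is algebraic over the subfield generated by $B$, so the restriction map $W\to T_z^*Z$ is surjective. Therefore this map is bijective and $\pi(W)=T_zZ$. This proves the first claim. It also shows that the skew-symmetric form $(\beta,\beta')\mapsto\beta'(\pi\beta)$ on $W$ is nondegenerate. So $\dim Z=\dim W$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By the lemma no stable subvariety has codimension one in another. So there are no boundary divisors, $\vv_B$ is logarithmic, and Theorem \ref{criterion} applies.
\end{proof}

\subsection{The Rees construction}\label{rees} Assume now the hypotheses of Theorem \ref{main}(ii). Put
\[ R=\bigoplus_{i\geq0}(F_iA)\,t^i\subseteq A[t],\qquad \XX=\Spec R,\qquad X_0=\Spec\gr A.\]
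Then $R$ is a finitely generated graded algebra with $R_0=\C$, and we have $R/tR=\gr A$ and $R[t^{-1}]=A[t^{\pm1}]$. Let $\ww$ be the span of the following derivations of $A[t^{\pm1}]$:
\[ \varepsilon=t\partial_t,\qquad t^m\xi_f\quad(f\in B\cap F_iA,\ m\geq i-k).\]
The condition on the bracket in \ref{main} shows that $\ww$ is a Lie algebra and that it preserves $R$ and $tR$. On $R/tR$, the derivation $t^{i-k}\xi_f$ induces the Hamiltonian vector field of the class of $f$ in $\gr_iB$.

\begin{lem}
The Lie algebra $\ww\subseteq\Der R$ has finitely many leaves and is logarithmic.
\end{lem}
\begin{proof}
Let $Z\subseteq\XX$ be $\ww$-stable. Suppose first that $Z\subseteq X_0$. Then $Z$ is stable under $\vv_{\gr B}$. By Lemma \ref{parity} its dimension is even, and the fields $t^{i-k}\xi_f$ span its tangent space at a general point.

Suppose next that $Z\not\subseteq X_0$, and write $\dim Z=d+1$. The ideal of $Z$ is preserved by $\varepsilon$, so it is graded and $Z$ contains the vertex of $\XX$. Thus $t$ is neither zero nor a unit on the normalisation $Y$ of $Z$, and it vanishes on some prime divisor of $Y$. Let $D$ be any such divisor. The elements of $\ww$ extend to $Y$ and preserve $t\OO(Y)$, so they lie in $\Theta_D$. The image $Z_1$ of $D$ is a component of $Z\cap X_0$. It is stable and has dimension $d$. By the first case $d$ is even, and there are $\theta_1,\dots,\theta_d\in\ww$ which kill $t$ and restrict to a basis of $\Der\C(Z_1)$. The extension $\C(D)/\C(Z_1)$ is finite, so they also restrict to a basis of $\Der\C(D)$.

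We claim that $\varepsilon,\theta_1,\dots,\theta_d$ is a basis of $\Theta_D$. This module is free of rank $d+1$, so by Nakayama's lemma it is enough to prove linear independence modulo $\mm_D$. Suppose that
\[ \theta=b\varepsilon+\sum_i b_i\theta_i\in\mm_D\Theta_D,\qquad b,b_i\in\OO_D.\]
Every element of $\Theta_D$ maps $t$ into $t\OO_D$. Hence $b=\theta(t)/t$ lies in $\mm_D$. Then $\sum_i b_i\theta_i$ induces the zero derivation of $\C(D)$, so every $b_i$ lies in $\mm_D$. This proves the claim. In particular $\ww$ spans the tangent space of $Z$ at a general point.

We have now shown that $\ww$ has finitely many leaves, and that a stable subvariety has even dimension if and only if it lies in $X_0$. Let $D$ be a boundary divisor of a stable subvariety $Z$. Its image is stable, and its dimension has the opposite parity to $\dim Z$. So the image lies in $X_0$ while $Z$ does not. Thus $t$ vanishes on $D$, and the claim shows that $\ww$ generates $\Theta_D$.
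\end{proof}

\subsection{}\label{infinity} The point of passing to $\XX$ is that a curve which goes to infinity in $X$ lifts to a curve which has a limit in $\XX$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $a_j\in F_{d_j}A$ with $d_j\geq1$, for $1\leq j\leq n$, whose classes generate $\gr A$. The $a_j$ embed $X$ in $V=\A^n$. The functions $a_jt^{d_j}$ and $t$ embed $\XX$ in $\A^n\times\A^1$. By Lemma \ref{rees} and Theorem \ref{criterion}, the module $M(\XX,\ww)$ is holonomic and locally regular.

Over $t\neq0$, dividing the $j$th coordinate by $t^{d_j}$ identifies $\XX$ with $X\times\C^{\times}\subseteq V\times\C^{\times}$. There $t$ is invertible and commutes with each $\xi_f$. So the right ideal which defines $M(\XX,\ww)$ is generated by $I$, by the lifts of the $\xi_f$ for $f\in B$, and by $t\partial_t$. The quotient of $\D_{\C^{\times}}$ by the right ideal generated by $t\partial_t$ is $\omega_{\C^{\times}}$, with generator $dt/t$. Therefore
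\[ M(\XX,\ww)|_{t\neq0}\cong M(X,B)\boxtimes\omega_{\C^{\times}}.\]
In particular $M(X,B)$ is holonomic.

Let $N$ be a composition factor of $M(X,B)$, given by a connection $L$ on $S\subseteq X$. Let $p:S\times\C^{\times}\to S$ be the projection. The module $N\boxtimes\omega_{\C^{\times}}$ is simple, so it is the restriction of a composition factor $\mathcal{N}$ of $M(\XX,\ww)$. This factor is given by the connection $p^*L$.

Let $\gamma:C\setminus c\to S$ be any morphism. After shrinking $C$ we may choose a function $s$ on $C$ whose only zero is $c$. For large $r$ all the functions $s^{rd_j}\gamma^*a_j$ are regular at $c$. Then
\[ \tilde{\gamma}=(\gamma,s^r):C\setminus c\to S\times\C^{\times}\]
extends to a morphism $C\to\XX$. Since $\mathcal{N}$ is locally regular, $\tilde{\gamma}^*p^*L=\gamma^*L$ is regular at $c$. Hence $N$ is regular.
\end{proof}

\subsection{Comparison theorems}\label{comparison} Write $\OO^{\an}_{X,x}$ and $\hat{\OO}_{X,x}$ for the analytic and the complete local ring of $X$ at $x$. If $F$ is one of these rings, or the ring $\OO(X^{\an})$ of holomorphic functions, we write $\{B,F\}$ for the linear span of the brackets.

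\begin{cor}
\begin{itemize}
\item[(i)] Under the hypotheses of Theorem \ref{main}(i), for every $x\in X$ the natural map
\[ \OO^{\an}_{X,x}/\{B,\OO^{\an}_{X,x}\}\to\hat{\OO}_{X,x}/\{B,\hat{\OO}_{X,x}\}\]
is bijective.
\item[(ii)] Under the hypotheses of Theorem \ref{main}(ii), the natural map
\[ A/\{B,A\}\to\OO(X^{\an})/\{B,\OO(X^{\an})\}\]
is bijective.
\end{itemize}
\end{cor}
\begin{proof}
Let $M=M(X,B)$. For (i) we use \cite[Theorem 6.4.1]{KK}: if $\mathcal{N}$ is a regular holonomic analytic left $\D$-module on $V$, then
\[ R\mathrm{Hom}_{\D^{\an}_x}(\mathcal{N}_x,\OO^{\an}_{V,x})\to R\mathrm{Hom}_{\D^{\an}_x}(\mathcal{N}_x,\hat{\OO}_{V,x})\]
is a quasi-isomorphism. By \ref{regularity}, $M^{\an}$ is regular holonomic, and hence so is its dual. Taking $\mathcal{N}$ to be this dual, we find that $M\otimes^L_{\D}\OO^{\an}_{V,x}\to M\otimes^L_{\D}\hat{\OO}_{V,x}$ is a quasi-isomorphism. In degree zero this is the assertion, by (\ref{coinv}).

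For (ii), the algebraic and analytic de Rham cohomology of a regular holonomic algebraic $\D$-module agree, \cite[Theorem 7.1.1]{HTT}. Since $V$ is affine and $V^{\an}$ is Stein, this says that $M\otimes^L_{\D}\OO(V)\to M\otimes^L_{\D}\OO(V^{\an})$ is a quasi-isomorphism. Now apply (\ref{coinv}) again, noting that $\OO(V^{\an})/I\OO(V^{\an})=\OO(X^{\an})$ by Cartan's Theorem B.
\end{proof}

Take $B=A$, and let $a_1,\dots,a_n$ be the coordinates on $V$. For holomorphic or formal functions $f$ and $g$ we have $\{f,g\}=\sum_j\{a_j,g\,\partial_jf\}$, so $\{A,F\}=\{F,F\}$ for each of the three rings $F$. Thus part (i) gives the statement on germs made in the introduction. Part (ii) says that every Poisson trace on $A$ extends uniquely to a Poisson trace on $\OO(X^{\an})$, and its proof compares the Poisson-de Rham homology $M(X)\otimes^L_{\D}\OO(V)$ with its analytic counterpart in all degrees.

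We finish with two families of examples. Let $G\subset\mathrm{Sp}(U)$ be a finite group and let $Z_c$ be the centre of the associated symplectic reflection algebra at $t=0$. It is filtered, with $k=2$ and $\gr Z_c=\C[U]^G$, \cite{EG}, and $U/G$ has finitely many symplectic leaves, \cite{BG}. Similarly, the ring of functions on the closure of a coadjoint orbit of a semisimple group is filtered by degree, with $k=1$. Its associated graded scheme is supported on the nilpotent cone, and so has finitely many leaves. Theorem \ref{main}(ii) and the preceding corollary therefore give the following.

\begin{cor}
Let $X$ be a Calogero-Moser space $\Spec Z_c$, for any $G$ and $c$, or the closure of a coadjoint orbit of a semisimple group. Then $M(X)$ is regular holonomic, and the Poisson traces on polynomial and on holomorphic functions on $X$ are the same.
\end{cor}

\end{document}
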